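# A short proof that the higher Stasheff–Tamari orders are quotients of the higher Bruhat orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Williams proved that the vertex-figure map from the higher Bruhat order $\mathcal B(n,d+1)$ to the first higher Stasheff–Tamari order $\mathcal S(n,d)$ is order-preserving, surjective and full. We give a short proof that treats all dimensions at once. Rounding the vertices of a triangulation to a set of $d+2$ vertices leaves one of two triangulations, and hence a sign. These signs form a preimage of the triangulation. A flip is lifted by changing the affected signs in the order given by one explicit weight.

## 1. Introduction

Fix integers $n>d\ge 0$. The higher Bruhat order $\mathcal B(n,d+1)$ [MS] can be viewed as an order on the cubillages of a cyclic zonotope. The first higher Stasheff–Tamari order $\mathcal S(n,d)$ [KV, ER] is an order on the triangulations of the cyclic polytope $C(n,d)$. Taking the vertex figure of a cubillage at the origin gives a map
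$$g\colon \mathcal B(n,d+1)\to\mathcal S(n,d).$$

**Theorem.** *The map $g$ is order-preserving and has an order-preserving right inverse $T\mapsto u_T$. In particular, $g$ is surjective, and it is full: whenever $T\le T'$, there exist $u\le u'$ with $g(u)=T$ and $g(u')=T'$.*

Thus $g$ is a quotient map of posets, which is the main theorem of Williams [W, Theorem A]. It implies the conjecture of Dimakis and Müller-Hoissen [DM] that their higher Tamari orders are the first higher Stasheff–Tamari orders [W, Theorem B].

**Previous results.** Surjectivity is due to Rambau and Santos [RS, Theorem 3.5], in the language of lifting triangulations. The map $g$ was studied as a map of posets by Thomas [T2], in dual form, and by Danilov, Karzanov and Koshevoy [DKK, Appendix B].

The only earlier proof of fullness that I know is Williams's. It also constructs a right inverse and lifts one flip at a time. For even $d$, it does the following:

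- It encodes cubillages by separated set systems of maximal size, using a theorem of Galashin and Postnikov [GP].
- It builds such a system and computes its size by induction, using Rambau's theorem that $\mathcal S(n,d)$ has a least element [R].
- It characterises flips in terms of separated systems, then constructs and orders a family of exchanges.

Odd $d$ is then treated separately, by passing to $C(n+1,d+1)$ and following flips through a contraction of cubillages.

**What is new.** The contribution is the proof. One formula gives an order-preserving right inverse in every dimension (Lemma 3), and one weight function lifts every flip (Lemma 4). The argument has no induction and no parity cases. It uses neither separated systems nor the theorems of Galashin–Postnikov, Rambau and Rambau–Santos just mentioned. Its only inputs are the standard descriptions of the two posets, stated in Section 2.

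**Ideas taken from elsewhere.** Collapsing a vertex of a cyclic polytope onto a neighbour goes back to [R, RS]. Lemma 1 is one direction of Thomas's description of triangulations by snug partitions [T1], and we include a direct proof. Encoding a triangulation by its collapses onto $d+2$ vertices is also an idea of Thomas [T1, T2], who constructs a related embedding $\mathcal S(n,d)\to\mathcal B(n-1,d)$. We do not use that embedding. The alternating signs in our weight parallel the alternating product order that Williams uses for even $d$.

## 2. Definitions

All sets are subsets of $[n]=\{1,\dots,n\}$. The letters $A,I$ denote sets of size $d+1$, the letters $K,S$ sets of size $d+2$, and $L$ a set of size $d+3$. We omit braces around singletons and put
$$\varepsilon(X,x)=(-1)^{|\{y\in X\,:\,y>x\}|}.$$
For distinct $a,x\in L$ we have
$$\varepsilon(L\setminus x,a)=\begin{cases}\ \ \,\varepsilon(L,a)&\text{if }x<a,\\ -\varepsilon(L,a)&\text{if }x>a.\end{cases}\tag{1}$$

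**Triangulations.** Choose real numbers $t_1<\dots<t_n$. The cyclic polytope $C(n,d)$ is the convex hull of the points $(t_i,t_i^2,\dots,t_i^d)$. We identify a triangulation $T$ using these points with the family of label sets of its $d$-simplices. Whether a family is a triangulation does not depend on the choice of the $t_i$ ([R, Proposition 2.2] or [T2, Section 3]).

The *sign* of the facet $K\setminus x$ of $K$ is $\varepsilon(K,x)$. Facets of sign $+$ are *lower* and facets of sign $-$ are *upper*. By Gale's evenness criterion, this agrees with the geometric terminology. An *increasing flip at $S$* applies to a triangulation containing the lower facets of $S$, and replaces them by the upper facets. The order $\mathcal S(n,d)$ is generated by increasing flips.

**The higher Bruhat order.** Let $u\colon\binom{[n]}{d+2}\to\{+,-\}$. The *word of $u$ on $L$* is the sequence $(u(L\setminus x))_{x\in L}$, read in increasing order of $x$. Following [FW], call $u$ a *signotope* if each of its words has at most one sign change.

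By Ziegler's description [Z, Theorem 4.1], $\mathcal B(n,d+1)$ is the set of signotopes, with $u^{-1}(-)$ as the inversion set. We have $u\le u'$ when $u'$ can be reached from $u$ by changing one $+$ to $-$ at a time, passing only through signotopes.

**The map $g$.** Put $\xi_i=(1,t_i,\dots,t_i^d)$. The cubillage of the zonotope $\sum_i[0,\xi_i]$ corresponding to $u$ has one tile for each $I$, namely
$$\sum_{e\in E}\xi_e+\sum_{i\in I}[0,\xi_i],\qquad E=\{e\notin I: u(I\cup e)\ne\varepsilon(I,e)\}.$$
This is the standard correspondence of [KV] and [T2, Theorem 2.1], with the sign convention of [W].

Tiles with $E\neq\varnothing$ lie in the half-space $x_1\ge1$. The slice of the zonotope at $x_1=\frac12$ is a scaled copy of $C(n,d)$, and it is therefore triangulated by the slices of the tiles with $E=\varnothing$. This triangulation is the vertex figure:
$$g(u)=\{I:\ u(I\cup e)=\varepsilon(I,e)\text{ for all }e\notin I\}.\tag{2}$$
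Its members are the *visible* sets of [DM].

## 3. The right inverse

For a nonempty set $X$ and $i\in[n]$, let $r_X(i)$ be the first element of $X$ met by the walk
$$i,\ i+1,\ \dots,\ n,\ n-1,\ \dots,\ 1,$$
and let $\tau_X(i)\geq 0$ be the number of steps taken to meet it. Thus $r_X$ rounds $i$ up to $X$ if possible, and otherwise returns $\max X$. The map $r_X$ is weakly increasing and fixes $X$ pointwise. Moreover,
$$r_Y\circ r_X=r_Y\qquad\text{for }\varnothing\ne Y\subseteq X.\tag{3}$$
Indeed, if $i\le\max Y$ then $i\le r_X(i)\le r_Y(i)$, and otherwise $r_X(i)\ge\max Y$.

For a family $T$ of $(d+1)$-sets, round every member and discard those that become smaller:
$$T_X=\{r_X(A):A\in T,\ |r_X(A)|=d+1\}.$$
By (3), $(T_X)_Y=T_Y$ for $Y\subseteq X$. From now on, $T$ is a triangulation of $C(n,d)$.

**Lemma 1.** *For every $I$, exactly one $A\in T$ satisfies $r_I(A)=I$.*

*Proof.* This is trivial for $d=0$. Otherwise, take $t_i=r_I(i)+\eta i$ with $\eta>0$. The volumes of the simplices of $T$ add up to the volume of $C(n,d)$. Let $\eta\to0$. The polytope tends to the simplex with parameter set $I$, which has volume $V>0$. The volume of the simplex $A$ tends to $V$ if $r_I(A)=I$, and to $0$ otherwise. So the first case occurs exactly once. ∎

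**Lemma 2.** *For every $K$, the family $T_K$ is either the set of lower facets or the set of upper facets of $K$.*

*Proof.* Let $x<y$ be consecutive in $K$, and put $I=K\setminus x$. On $K$, the map $r_I$ sends $x$ to $y$ and fixes everything else. By (3), $r_I(A)=I$ holds if and only if $r_K(A)$ is $K\setminus x$ or $K\setminus y$. By Lemma 1, exactly one of these two facets lies in $T_K$. Hence $T_K$ consists of every second facet of $K$. ∎

Define $u_T(K)$ to be the common sign of the facets in $T_K$. Thus, for $x\in K$,
$$K\setminus x\in T_K\iff u_T(K)=\varepsilon(K,x).\tag{4}$$
Taking $x=\max K$ gives an explicit formula. For $K=\{k_0<\dots<k_{d+1}\}$, we have $u_T(K)=+$ exactly when $T$ has a simplex $\{a_0,\dots,a_d\}$ with
$$a_0\le k_0<a_1\le k_1<\dots<a_d\le k_d .$$

**Lemma 3.** *The function $u_T$ is a signotope, and $g(u_T)=T$.*

*Proof.* Suppose that the word of $u_T$ on $L$ is not constant. Choose consecutive elements $b<a$ of $L$ with $u_T(L\setminus b)\ne u_T(L\setminus a)$.

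We claim that every member of $T_L$ contains $a$. If $I\in T_L$ omits $a$, then $I\in T_{L\setminus a}$. The map $r_{L\setminus b}$ sends $b$ to $a$, so it restricts to an order isomorphism $L\setminus a\to L\setminus b$. It therefore carries $I$ to a facet of the same sign, and this facet lies in $T_{L\setminus b}$. This contradicts the choice of $b$ and $a$.

It follows that, for each $x\in L\setminus a$, every member of $T_{L\setminus x}$ contains $a$. By (4),
$$u_T(L\setminus x)=-\varepsilon(L\setminus x,a).$$
By (1), the word has one sign before position $a$ and the opposite sign after it. Whatever its entry at $a$, it has at most one sign change. So $u_T$ is a signotope.

If $I\in T$ and $e\notin I$, then $r_{I\cup e}$ fixes $I$, so $I\in T_{I\cup e}$. By (4), $u_T(I\cup e)=\varepsilon(I,e)$. Hence $T\subseteq g(u_T)$ by (2). Both are triangulations of $C(n,d)$, so they are equal. ∎

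## 4. Flips

**Lemma 4.** *If $T'$ is obtained from $T$ by an increasing flip at $S$, then $u_T\le u_{T'}$.*

*Proof.* **Which signs change.** Let
$$D=\{K: r_K(S)=K\}.$$
If $K\in D$, then $r_K$ is an order isomorphism $S\to K$, so it preserves the signs of facets. Hence $u_T(K)=+$ and $u_{T'}(K)=-$.

If $K\notin D$, then $r_K$ identifies two consecutive elements $s,s'$ of $S$. The facets $S\setminus s$ and $S\setminus s'$ have the same image $r_K(S)$. One of them lies in $T$ and the other in $T'$. All other facets of $S$ are discarded on rounding. Therefore
$$T_K=T'_K,\quad\text{and this family contains $r_K(S)$ if $|r_K(S)|=d+1$.}\tag{5}$$
So $u_{T'}$ is obtained from $u_T$ by changing the signs on $D$ from $+$ to $-$.

**The order of the changes.** Make the changes one at a time, in increasing order of the weight
$$w(K)=\sum_{s\in S}\varepsilon(S,s)\,\tau_K(s),$$
breaking ties arbitrarily. Let $v$ be the sign function at any stage, and fix $L$. We must show that the word of $v$ on $L$ has at most one sign change.

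If $L$ contains no member of $D$, this word is that of $u_T$, and Lemma 3 applies. Otherwise, $r_L$ is injective on $S$ by (3), so
$$r_L(S)=L\setminus a\qquad\text{for some }a\in L.$$
No walk from $S$ to $L$ ends at $a$. Hence $L\setminus a\in D$, and $\tau_{L\setminus a}=\tau_L$ on $S$.

Now let $x\in L\setminus a$, and let $s\in S$ be the element with $r_L(s)=x$. Among the walks from $S$, deleting $x$ from $L$ affects only the walk from $s$. That walk becomes strictly longer. By (3), it now ends at $y=r_{L\setminus x}(x)$, which is a neighbour of $x$ in $L$. There are two cases.

* **$y\ne a$.** Then $r_{L\setminus x}(S)=L\setminus\{x,a\}$. So $L\setminus x\notin D$, and (5) and (4) give $v(L\setminus x)=\varepsilon(L\setminus x,a)$.

* **$y=a$.** Then $x$ is a neighbour of $a$, and $r_{L\setminus x}$ is an order isomorphism $S\to L\setminus x$ sending $s$ to $a$. So $L\setminus x\in D$, and the difference $w(L\setminus x)-w(L\setminus a)$ is nonzero with sign $\varepsilon(S,s)=\varepsilon(L\setminus x,a)$.

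  If this sign is $+$, then $L\setminus x$ is changed after $L\setminus a$, so $v(L\setminus x)=-$ forces $v(L\setminus a)=-$. If it is $-$, then $L\setminus x$ is changed before $L\setminus a$, so $v(L\setminus x)=+$ forces $v(L\setminus a)=+$. Either way, $v(L\setminus x)$ equals $\varepsilon(L\setminus x,a)$ or $v(L\setminus a)$.

Thus the entry at each $x\ne a$ is $\varepsilon(L\setminus x,a)$, except that a neighbour of $a$ may instead repeat the entry $z=v(L\setminus a)$. By (1), with $c=\varepsilon(L,a)$, the word has the form
$$c,\dots,c,\ \ z,\dots,z,\ \ -c,\dots,-c,$$
where the outer blocks may be empty. This has at most one sign change. ∎

For completeness, we also prove the easy direction.

**Lemma 5.** *The map $g$ is order-preserving.*

*Proof.* Let $u,u'$ be signotopes that differ only at $K$, with $u(K)=+$ and $u'(K)=-$. By (2), $g(u)$ and $g(u')$ can differ only in facets of $K$. The facet $K\setminus x$ lies in $g(u)$ exactly when it is lower and
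$$u(L\setminus x)=\varepsilon(L\setminus x,a)\qquad\text{for every }a\notin K,\text{ where }L=K\cup a.\tag{6}$$
It lies in $g(u')$ exactly when it is upper and (6) holds.

The word on $L=K\cup a$ has at most one sign change for both values of its entry at $a$. It therefore has one sign before position $a$ and the opposite sign after it. By (1), condition (6) holds either for every $x\in K$ or for none. In the first case, $g(u')$ is obtained from $g(u)$ by an increasing flip at $K$. In the second, $g(u')=g(u)$. ∎

**Proof of the Theorem.** The map $g$ is order-preserving by Lemma 5. The map $T\mapsto u_T$ is a right inverse by Lemma 3. It is order-preserving by Lemma 4, since increasing flips generate $\mathcal S(n,d)$. For fullness, take $u=u_T$ and $u'=u_{T'}$. ∎

**Corollary** ([W, Theorem B]). *The higher Tamari order obtained from $\mathcal B(n,d+1)$ is isomorphic to $\mathcal S(n,d)$.*

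*Proof.* Its elements are the classes of elements of $\mathcal B(n,d+1)$ with the same visible sets, that is, the nonempty fibres of $g$. One class lies below another when some representatives are so related. Surjectivity identifies the classes with the triangulations. Order-preservation and fullness say that the two relations agree. ∎

**Example.** Take $n=5$ and $d=2$. The flip at $S=1235$ takes $T=\{123,135,345\}$ to $T'=\{125,235,345\}$. Here $D=\{1245,1235,1234\}$, with weights $-1,0,1$ respectively. Listing the signs on $2345,1345,1245,1235,1234$, the lifted chain is
$$u_T=({-}{-}{+}{+}{+})<({-}{-}{-}{+}{+})<({-}{-}{-}{-}{+})<({-}{-}{-}{-}{-})=u_{T'}.$$
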